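\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\CL}{Cl}
\DeclareMathOperator{\sh}{sh}

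\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mydef}[lemma]{Definition}

\title{\sffamily\bfseries A short proof of the $8$-rank distribution in the Pell family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the real quadratic fields in which no prime congruent to $3$ modulo $4$ ramifies. Chan, Koymans, Milovic and Pagano \cite{CKMP} found the density of those whose narrow and ordinary class groups both have $4$-rank $n$ and whose narrow class group has $8$-rank $m$. They deduced that the negative Pell equation is solvable for at least $53.8\%$ of the family. We give a short proof of both results, with an error term that saves a power of $\log X$. The main step consists of R\'edei reciprocity, at most three applications of the Cauchy--Schwarz inequality, and the prime number theorem in number fields of bounded degree.
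\end{abstract}

\tableofcontents

\section{Introduction}
The methods of Fouvry and Kl\"uners \cite{FK2} and of Smith \cite{Smith} have made the $2$-parts of quadratic class groups accessible to statistical study. Among their best known applications is the negative Pell equation
\begin{equation}\label{ePell}
x^2-dy^2=-1,\qquad x,y\in\Z,
\end{equation}
where $d>1$ is squarefree. It has a solution exactly when the narrow class group $\CL^+(d)$ of $\Q(\sqrt d)$ equals the ordinary class group $\CL(d)$. This forces $d$ to lie in the \emph{Pell family}
\[
\DD=\{d>1 \text{ squarefree}: d \text{ has no prime factor congruent to } 3 \bmod 4\}.
\]
Let $\DD(X)$ be the set of $d\in\DD$ for which $\Q(\sqrt d)$ has discriminant at most $X$, and let $\DD^-(X)$ be the subset on which \eqref{ePell} is solvable.\footnote{This is the ordering of \cite{CKMP}, where the fields are labelled by their discriminants. For an even discriminant, the equation that detects $\CL^+=\CL$ is the one formed with its squarefree part. Our proofs apply without change if the fields are ordered by $d$.}

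Stevenhagen \cite{St93} predicted that $|\DD^-(X)|/|\DD(X)|$ tends to $1-\alpha$, where
\[
\alpha=\prod_{j\text{ odd}}(1-2^{-j})=0.4194\ldots.
\]
Fouvry and Kl\"uners \cite{FK2,FK3} placed all limit points of this ratio between $5\alpha/4$ and $2/3$. Chan, Koymans, Milovic and Pagano then raised the lower bound as follows.

\begin{theorem}[{\cite[Theorem 1.1]{CKMP}}]\label{t1}
Put $\beta=\sum_{n\ge0}2^{-n(n+3)/2}$. Then
\[
\liminf_{X\to\infty}\frac{|\DD^-(X)|}{|\DD(X)|}\ge\alpha\beta=0.538\ldots.
\]
\end{theorem}

This bound comes from a distribution law. Write $\rk_{2^k}G=\dim_{\FF_2}2^{k-1}G/2^kG$ for a finite abelian group $G$, and set
\[
\DD_{n,m}(X)=\{d\in\DD(X):\rk_4\CL(d)=\rk_4\CL^+(d)=n,\ \rk_8\CL^+(d)=m\}.
\]
The following is \cite[Theorem 1.2]{CKMP} with an error term added.

\begin{theorem}\label{t2}
There is an absolute constant $\delta>0$ such that, uniformly for integers $n\ge m\ge0$,
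\[
\frac{|\DD_{n,m}(X)|}{|\DD(X)|}=\alpha\cdot2^{-n(n+1)}\frac{\prod_{j=m+1}^n(2^n-2^{n-j})}{\prod_{k=1}^m(2^k-1)\prod_{l=1}^{n-m}(2^l-1)}+O\big((\log X)^{-\delta}\big).
\]
\end{theorem}

Koymans and Pagano \cite{KP} have since proved Stevenhagen's conjecture in full. Both \cite{CKMP} and \cite{KP} rest on the analytic apparatus of \cite{Smith}. In \cite{CKMP} this involves three theorems on the spacing of prime factors, a reduction to boxes free of Siegel zeros, an average over permutations of the primes, a covering by small product sets, and the Chebotarev theorem in fields of unbounded degree. The resulting saving is an iterated logarithm. Our purpose is to prove Theorems~\ref{t1} and~\ref{t2} without any of these steps.

The $4$-rank is read off from the R\'edei matrix $A$ of $d$, and the other two ranks from a bilinear form $B_d$ on $\ker A$. We fix $A$ and show that every non-trivial character of $B_d$ oscillates. To do so we vary one large prime factor of $d$ and one or two much smaller ones. Cauchy--Schwarz in the smaller primes produces a sum of the forms $B_d$ over a cube, and this sum is a single R\'edei symbol. One more Cauchy--Schwarz removes the conditions tying the large prime to the rest of $d$. What remains is a sum of Frobenius symbols in a field of degree at most $2^{11}$, ramified at no more than nine primes. We save a factor $\exp(-(\log X)^{\delta})$, while there are only $\exp(O((\log\log X)^2))$ relevant matrices $A$. So this step needs no information on how many $d$ have a given matrix.

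Two further observations shorten the argument. First, the only genericity we need is that no non-zero vector of $\ker A$ vanishes on either of two ranges of primes (Proposition~\ref{pVar}). Second, both this property and the distribution of the $4$-rank follow by replacing the columns of $A$ with random ones, one column at a time (Proposition~\ref{pLeg}).

Several of the ideas are borrowed. Summing pairings over cubes and choosing variable indices are due to Smith \cite{Smith8,Smith}. Theorem~\ref{tRefl} is a condensed form of the reflection principles in \cite[Section 2.2]{CKMP}, and is proved by the same kind of manipulation. Bilinear sums were brought into Smith's method in \cite[Section 5]{Smith22}. The closest relative of our main estimate over $\Q$ is the trilinear large sieve for R\'edei symbols of Koymans and Smith \cite{KS}. Over function fields, Shen \cite{Shen}, building on Koymans, Pagano and Shusterman \cite{KPS}, likewise freezes the small primes and applies Cauchy--Schwarz repeatedly with the lifting conditions left inside the sum.

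We use no theorem from these papers or from \cite{FK2,FK3}. Apart from class field theory and elementary prime number estimates, the inputs are R\'edei reciprocity, the number of invertible symmetric matrices over $\FF_2$, the order of magnitude of $|\DD(X)|$, the Siegel--Walfisz theorem, and the prime number theorem for Hecke characters. Each is stated where it is needed.

Throughout, $X$ is large, $[r]=\{1,\dots,r\}$, and $\EE$ denotes an average. The letter $\delta$ denotes a positive absolute constant that may change from line to line. Implied constants are absolute, but those coming from the Siegel--Walfisz theorem are ineffective.

\section{Algebraic results}
\subsection{R\'edei symbols}
We recall the symbol of R\'edei \cite{Redei} in the form given by Stevenhagen \cite[Section 7]{St22}, who builds on work of Corsman. Classes in $\Q^*/(\Q^*)^2$ are represented by squarefree integers. A pair of classes is \emph{acceptable} if its Hilbert symbol is trivial at every place. A triple $(a,b,c)$ is \emph{admissible} if its three pairs are acceptable and no prime ramifies in all of $\Q(\sqrt a)$, $\Q(\sqrt b)$, $\Q(\sqrt c)$. Every $a\in\DD$ is a sum of two squares, so $(a,-1)$, $(a,a)$ and $(a,-a)$ are acceptable for such $a$.

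To an acceptable pair $(a,b)$ of non-trivial classes one attaches a \emph{minimally ramified} field $F_{a,b}$, see \cite[Definition 7.6, Lemma 7.7]{St22}. We fix one choice and need only these properties.
\begin{itemize}
\item $F_{a,b}$ is quadratic over $\Q(\sqrt a,\sqrt b)$ and cyclic quartic over $\Q(\sqrt{ab})$. It is Galois over $\Q$, dihedral of degree $8$ if $a\ne b$ and cyclic of degree $4$ if $a=b$.
\item $F_{a,b}/\Q$ is unramified at the primes not dividing $2ab$.
\item If $a,b\in\DD$ are coprime, then $F_{a,b}/\Q(\sqrt{ab})$ is unramified at all finite places.
\end{itemize}
For an admissible triple, the R\'edei symbol
\[
[a,b,c]\in\Gal\big(F_{a,b}/\Q(\sqrt a,\sqrt b)\big)=\FF_2
\]
is the Artin symbol in $F_{a,b}/\Q(\sqrt{ab})$ of an integral ideal of norm $|c|$, multiplied by an infinite place if $c<0$. It is independent of all choices, and is defined to be $0$ if an entry is trivial.

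\begin{theorem}[R\'edei reciprocity, {\cite[Theorem 1.1]{St22}}]\label{tRR}
The symbol $[a,b,c]$ is invariant under permutations of its entries. If $(a,b,c)$ and $(a,b,c')$ are admissible, then so is $(a,b,cc')$, and $[a,b,c]+[a,b,c']=[a,b,cc']$.
\end{theorem}

If $a,b\in\DD\cup\{1\}$ are coprime and $(a,b)$ is acceptable, then
\begin{equation}\label{eSwap}
[a,b,a]=[a,b,-b].
\end{equation}
Indeed, both triples are admissible, we may assume $a,b\ne1$, and the two sides add up to $[a,b,-ab]$. This vanishes by Artin reciprocity, because $\sqrt{ab}$ generates an ideal of norm $ab$ and is negative at exactly one real place.

\subsection{The Artin pairing}
We identify $d\in\DD$ with its tuple of prime factors $p_1<\dots<p_r$. Its \emph{R\'edei matrix} $A=A_d$ is the symmetric $r\times r$ matrix over $\FF_2$ with zero row sums and $(-1)^{A_{ij}}=\leg{p_i}{p_j}$ for $i<j$. Put $V=\ker A$, which contains $\one=(1,\dots,1)$. Let $\BB$ be the space of bilinear forms $B$ on $V$ with $B(\one,\cdot)=0$. Both $V$ and $\BB$ depend only on $A$.

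Let $C=\CL^+(d)$, with dual group $C^\vee$. For $v\in\FF_2^r$ let $d_v$ be the product of the $p_i$ with $v_i=1$. Let $\fb_v\in C[2]$ be the class of the ideal of norm $d_v$, and let $\chi_v\in C^\vee[2]$ be the character given by the action on $\sqrt{d_v}$. By genus theory \cite[Sections 2 and 3]{St22}, the maps $v\mapsto\fb_v$ and $v\mapsto\chi_v$ are surjective homomorphisms with kernels of order $2$. Moreover $\chi_\one=0$, $\CL(d)=C/\langle\fb_\one\rangle$ and $\chi_u(\fb_v)=u^TAv$. Since $A$ is symmetric,
\[
v\in V\iff\fb_v\in2C\iff\chi_v\in2C^\vee.
\]
For $u,v\in V$ choose $\psi\in C^\vee$ with $2\psi=\chi_u$ and $\mathfrak c\in C$ with $2\mathfrak c=\fb_v$. The \emph{Artin pairing} $B_d\in\BB$ is
\[
B_d(u,v)=\psi(\fb_v)=\chi_u(\mathfrak c)\in\tfrac12\Z/\Z=\FF_2.
\]
The two expressions show that it depends on neither choice.

\begin{prop}\label{pArt}
Let $d\in\DD$ and $\dim V=n+1$.
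\begin{enumerate}
\item $\rk_4\CL^+(d)=n$ and $\rk_8\CL^+(d)=n-\rank B_d$.
\item $\rk_4\CL(d)=n$ if and only if $B_d(\cdot,\one)=0$.
\item If $B_d(\cdot,\one)=0$ and $\rank B_d=n$, then \eqref{ePell} is solvable.
\item For $u,v\in V$ the triple $(d_u,d/d_u,d_v)$ is admissible, and $B_d(u,v)=[d_u,d/d_u,d_v]$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $u\mapsto\chi_u$ identifies $V/\langle\one\rangle$ with $C^\vee[2]\cap2C^\vee$. We have $B_d(u,\cdot)=0$ exactly when $\chi_u$ kills $C[4]$, that is, when $\chi_u\in4C^\vee$. This gives (i). We have $B_d(u,\one)=0$ exactly when $\chi_u$ is twice a character of $C/\langle\fb_\one\rangle$, which gives (ii). In (iii), the right kernel of $B_d$ is $\langle\one\rangle$ and contains the kernel of $v\mapsto\fb_v$. Hence $\fb_\one=0$ and $\CL(d)=C$.

For $u,v\in V$, the Hilbert symbol of $(d_u,d_v)$ at an odd $p_i$ is $(-1)^{u_i(Av)_i+v_i(Au)_i}=1$. It is trivial at the other odd primes and at infinity, hence also at $2$. As $d/d_u=d_{u+\one}$, the triple in (iv) is admissible. If $u\in\langle\one\rangle$, both sides of the formula vanish. Otherwise take for $\psi$ a character cutting out $F_{d_u,d/d_u}$.
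\end{proof}

\subsection{Reflection principles}
Fix $r$ and $A$. For $S\subseteq[r]$, an \emph{$S$-cube} is a set of $2^{|S|}$ elements of $\DD$, all with R\'edei matrix $A$, whose tuples of prime factors form a product
\[
\CC=\prod_{i\in S}\{p_i,p_i'\}\times\prod_{i\notin S}\{p_i\},
\]
where $p_i\ne p_i'$ are odd for $i\in S$. We write $P_i=p_ip_i'$ for $i\in S$. These numbers are pairwise coprime, and each is a square modulo the others, so any two of them form an acceptable pair.

\begin{theorem}\label{tRefl}
Let $i,j,k$ be distinct indices and let $u,v\in V$.
\begin{enumerate}
\item For an $\{i,k\}$-cube $\CC$ we have
\[
\sum_{d\in\CC}B_d(v,v)=(v_i+v_k)v_i\,[P_i,P_i,P_k]+(v_i+v_k)v_k\,[P_i,-P_i,P_k].
\]
\item For an $\{i,j,k\}$-cube $\CC$ we have
\[
\sum_{d\in\CC}B_d(u,v)=\omega_{ijk}(u,v)\,[P_i,P_j,P_k],\qquad
\omega_{ijk}(u,v):=\det\begin{pmatrix}1&1&1\\u_i&u_j&u_k\\v_i&v_j&v_k\end{pmatrix}.
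\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use linearity only to merge symbols that agree in two entries, so every symbol below is defined.

(i) By Proposition~\ref{pArt}(iv) and \eqref{eSwap},
\[
B_d(v,v)=[d_v,d/d_v,d_v]=[d_v,d/d_v,-d/d_v].
\]
Suppose that $v_i=v_k$. In one of these two expressions, two entries are constant on $\CC$ and the four values of the remaining entry multiply to a square. So the sum is $0$.

Suppose that $v_i=0$ and $v_k=1$. Summing the first expression over the $i$-th prime gives $[d_v,P_i,d_v]$, which equals $[d_v,P_i,-P_i]$ by \eqref{eSwap}. Summing this over the $k$-th prime gives $[P_k,P_i,-P_i]$. If $v_i=1$ and $v_k=0$, the same computation gives $[P_i,P_k,-P_k]$, which equals $[P_i,P_k,P_i]$ by \eqref{eSwap}. Now permute the entries using Theorem~\ref{tRR}.

(ii) Both sides are bilinear in $(u,v)$, symmetric in $i,j,k$, and zero for $u=\one$. Both are alternating: for the left side, apply (i) to two opposite faces of $\CC$. We may therefore add $\one$ to $u$ or to $v$, and add $u$ to $v$. In this way we arrange that, within $\{i,j,k\}$, the supports of $u$ and $v$ are disjoint and have at most one element each.

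If two of the three indices lie in neither support, the determinant is $0$. So is the sum of $[d_u,d/d_u,d_v]$ over those two primes, since only the middle entry varies and its four values multiply to a square. Otherwise the determinant is $1$, and we may assume $u_i=v_k=1$. Summing over the $j$-th, $i$-th and $k$-th primes in turn gives $[d_u,P_j,d_v]$, then $[P_i,P_j,d_v]$, and then $[P_i,P_j,P_k]$.
\end{proof}

\begin{mydef}
Let $I,K\subseteq[r]$ be disjoint. We call $A$ \emph{generic} for $(I,K)$ if both coordinate projections $V\to\FF_2^I$ and $V\to\FF_2^K$ are injective.
\end{mydef}

\begin{prop}\label{pVar}
Let $A$ be generic for $(I,K)$ and let $\lambda:\BB\to\FF_2$ be linear and non-zero. Then one can choose either
\begin{itemize}
\item $S=\{i,j,k\}$ with distinct $i,j\in I$ and $k\in K$, and $E=P_j$, or
\item $S=\{i,k\}$ with $i\in I$ and $k\in K$, and $E$ one of the expressions $P_i$, $-P_i$, $-1$,
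\end{itemize}
in such a way that every $S$-cube $\CC$ satisfies
\begin{equation}\label{eCube}
\sum_{d\in\CC}\lambda(B_d)=[P_i,E,P_k].
\end{equation}
\end{prop}

\begin{proof}
Let $e_i$ be the $i$-th coordinate function on $V$. By genericity, each of the families $(e_i)_{i\in I}$ and $(e_k)_{k\in K}$ spans the dual of $V$.

Suppose first that $\lambda$ is non-zero on some alternating form in $\BB$. Fix $k\in K$. If $v\in V$ is killed by $e_i+e_k$ for all $i\in I$, then $v+v_k\one$ vanishes on $I$ and so is zero. Hence these functionals span the dual of $V/\langle\one\rangle$. It follows that the forms $\omega_{ijk}=(e_i+e_k)\wedge(e_j+e_k)$, with distinct $i,j\in I$, span the alternating forms in $\BB$. Choose one with $\lambda(\omega_{ijk})=1$ and apply Theorem~\ref{tRefl}(ii).

Otherwise $\lambda(B)$ depends only on the quadratic form $v\mapsto B(v,v)$, which vanishes at $\one$. The quadratic forms
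\begin{equation}\label{eQuad}
(e_i+e_k)e_i,\qquad(e_i+e_k)e_k\qquad(i\in I,\ k\in K)
\end{equation}
come from elements of $\BB$, and they span all quadratic forms vanishing at $\one$. To see this, note that any quadratic form on $V$ is a sum of products $e_ie_k$ with $i\in I$ and $k\in K$. The number of terms is even if the form vanishes at $\one$. Modulo the span of \eqref{eQuad} all these products agree, since
\[
e_ie_k\equiv e_i^2\equiv e_ie_{k'}\equiv e_{k'}^2\equiv e_{i'}e_{k'}.
\]
So for some $(i,k)$ the values $x,y$ of $\lambda$ on the two forms \eqref{eQuad} are not both zero. Theorem~\ref{tRefl}(i) gives \eqref{eCube} with $E$ the class of $P_i^x(-P_i)^y$.
\end{proof}

\section{A combinatorial result}
We need to know that a random R\'edei matrix is insensitive to a small corner being fixed. Put
\[
\pi_n=\alpha\prod_{j=1}^n(2^j-1)^{-1}.
\]
The proportion of symmetric $N\times N$ matrices over $\FF_2$ that are invertible is the product of $1-2^{-j}$ over odd $j\le N$, see \cite{Mac}. A symmetric form is determined by its radical and a non-degenerate form on the quotient. Hence the proportion with corank $n\le N$ is
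\begin{equation}\label{eMac}
\frac{\prod_{j=N-n+1}^N(1-2^{-j})}{\prod_{j=1}^n(2^j-1)}\prod_{\substack{j\le N-n\\ j\text{ odd}}}(1-2^{-j})=\pi_n\big(1+O(2^{n-N})\big)=\pi_n+O(2^{-N}).
\end{equation}
The final estimate also holds for $n>N$, where the proportion is zero.

\begin{lemma}\label{lMat}
Let $r\ge2h+2$, $I\subseteq[h]$ and $K=\{h+1,\dots,r\}$. Let $A$ be a random symmetric $r\times r$ matrix over $\FF_2$ with zero row sums. Assume that its entries $A_{ij}$ with $i<j$ are fixed for $j\le h$, and are independent and uniform for $j\in K$. Then
\begin{enumerate}
\item $\dim\ker A=n+1$ with probability $\pi_n+O(2^{2h-r})$;
\item $A$ is generic for $(I,K)$ with probability $1-O(2^{-|I|}+2^{2h-r})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Deleting the last row and column lowers the corank by one. The deleted entries make the diagonal of the remaining matrix uniform and independent of its other entries. Condition on its upper left $h\times h$ block. After a change of basis in the first $h$ coordinates, the matrix is
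\[
\begin{pmatrix}U&0&C_1\\0&0&C_0\\C_1^T&C_0^T&Z\end{pmatrix},
\]
with $U$ invertible and $C_0,C_1,Z$ independent and uniform, $Z$ being symmetric of size $r-1-h$. Eliminating $U$ leaves $\left(\begin{smallmatrix}0&C_0\\C_0^T&Z'\end{smallmatrix}\right)$, where $Z'=Z+C_1^TU^{-1}C_1$ is again uniform symmetric and independent of $C_0$.

With probability $1-O(2^{2h-r})$ the rows of $C_0$ are linearly independent. In that case the kernel is isomorphic to the space of $y\in\ker C_0$ with $Z'y\in\operatorname{im}C_0^T=(\ker C_0)^\perp$. This is the radical of the restriction of $Z'$ to $\ker C_0$. The restriction is a uniform symmetric form in at least $r-1-2h$ variables, so \eqref{eMac} applies.

(ii) A non-zero vector $v$ vanishing on $I$ or on $K$ is non-constant (we may assume $I\ne\varnothing$). Changing $A_{ij}=A_{ji}$, and with it $A_{ii}$ and $A_{jj}$, changes the coordinates $i$ and $j$ of $Av$ if $v_i\ne v_j$, and changes nothing otherwise. Consider the graph on $[r]$ whose edges are the pairs $i<j$ with $j\in K$ and $v_i\ne v_j$. If it contains a tree with $t$ edges, these edges give linearly independent changes, so $Av=0$ has probability at most $2^{-t}$.

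If $v$ is non-constant on $K$, the graph is connected and we can take $t=r-1$. At most $2^{r-|I|}$ such $v$ vanish on $I$. If $v$ is constant on $K$ but not on $[r]$, the graph contains a star with $r-h$ edges, and there are at most $2^{h+1}$ such $v$. A union bound finishes the proof.
\end{proof}

\section{Prime divisors}
Put $\LL=\log\log X$ and
\[
y_1=\exp\big((\log X)^{1/20}\big),\qquad y_2=\exp\big((\log X)^{1/10}\big),\qquad y_3=\exp\big((\log X)^{1/4}\big).
\]
A prime is \emph{medium} if it lies in $(y_1,y_2]$, and \emph{large} if it exceeds $y_3$.

\begin{mydef}
The \emph{shape} of $d=p_1\cdots p_r$ is $\sh(d)=(r,I,K)$, where $I$ and $K$ are the sets of indices of its medium and its large prime factors. A shape is \emph{typical} if
\[
|I|\ge\LL/50,\qquad r-|K|\le\LL/6,\qquad\LL/3\le|K|\le\LL/2.
\]
\end{mydef}

We shall use the classical estimate $|\DD(X)|\asymp X/\sqrt{\log X}$, see \cite[Satz 3]{Rieger}.

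\begin{lemma}\label{lShape}
The proportion of $d\in\DD(X)$ whose shape is not typical is $O((\log X)^{-\delta})$.
\end{lemma}

\begin{proof}
Let $\nu(d)$ be one of $|I|$, $r-|K|$, $|K|$. By Mertens' theorem modulo $4$, the reciprocals of the corresponding primes $p\le X$ with $p\not\equiv3\bmod4$ sum to $\mu+O(1)$, where $\mu$ is $\LL/40$, $\LL/8$, $3\LL/8$ respectively. For $1/2\le t\le2$, let $f$ be the multiplicative function equal to $t^{\nu(d)}$ on $\DD\cup\{1\}$ and to $0$ elsewhere. For squarefree $d\le X$ we have $\log X\le X/d+\sum_{p\mid d}\log p$. Chebyshev's bound therefore gives
\[
\log X\sum_{d\le X}f(d)\ll X\sum_{w\le X}\frac{f(w)}w\le X\exp\Big(\sum_{p\le X}\frac{f(p)}p\Big)\ll X\sqrt{\log X}\,e^{(t-1)\mu}.
\]
So the mean of $t^{\nu(d)}$ on $\DD(X)$ is $O(e^{(t-1)\mu})$. By Markov's inequality, the proportion of $d$ with $\nu(d)\ge t\mu$ (if $t>1$) or with $\nu(d)\le t\mu$ (if $t<1$) is $O(e^{-(t\log t-t+1)\mu})$. Since $t\log t-t+1>0$ for $t\ne1$, the values $t=4/5,\ 4/3,\ 8/9,\ 4/3$ give the four required inequalities.
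\end{proof}

\section{Equidistribution of Legendre symbol matrices}
We begin with a bilinear estimate of a type going back to Heilbronn \cite{Heil}. The proof is standard.

\begin{lemma}\label{lBil}
Let $M,N\ge2$. Let $\kappa_a,\mu_b\in[-1,1]$ be supported on squarefree $a\in[1,M]$ and odd squarefree $b\in[1,N]$. Then
\[
\Sigma:=\sum_{a,b}\kappa_a\mu_b\leg ab\ll MN\min(M,N)^{-1/6}(\log MN)^2.
\]
\end{lemma}

\begin{proof}
Suppose that $M\le N$. By H\"older's inequality,
\[
|\Sigma|^3\le M^2\sum_a\Big|\sum_b\mu_b\leg ab\Big|^3=M^2\sum_{\substack{n\le N^3\\ n\text{ odd}}}\gamma_n\sum_a\epsilon_a\leg an,
\]
where $a$ runs over squarefree integers, $\epsilon_a=\pm1$, and $|\gamma_n|$ is at most the ternary divisor function of $n$. In particular $\sum\gamma_n^2\ll N^3(\log N)^8$. For $a\ne a'$, the function $\leg{aa'}n$ of odd $n$ is a non-principal character modulo $4aa'$, so its partial sums are $O(M^2)$. Cauchy--Schwarz in $n$ gives
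\[
|\Sigma|^6\ll M^4\cdot N^3(\log N)^8\cdot(MN^3+M^4)\ll M^5N^6(\log N)^8.
\]
If $N<M$, exchange the roles of $a$ and $b$ and use the characters $\leg n{bb'}$.
\end{proof}

\begin{lemma}\label{lChar}
Let $Y\le X$. For each squarefree $a>1$ let $J_a\subseteq(y_3,Y/a]$ be an interval, possibly empty. Then
\[
\sum_a\Big|\sum_{\substack{p\in J_a\\p\equiv1\bmod4}}\leg ap\Big|\ll\frac Y{(\log X)^4}.
\]
\end{lemma}

\begin{proof}
The Siegel--Walfisz theorem \cite[Section 5.9]{IK} states that $\sum_{p\le x}\chi(p)\ll_Cx(\log x)^{-C}$ for every non-principal $\chi$ of modulus at most $(\log x)^C$. Apply it with $C=300$ and $x\ge y_3$ to the characters $\leg{\pm4a}{\cdot}$. For $a\le(\log X)^{72}$ it bounds the inner sum by $O(Ya^{-1}(\log X)^{-5})$, which suffices.

Split the remaining $a$ into $O(\log X)$ ranges $(M,2M]$ with $M\ge(\log X)^{72}$, and put $N=Y/M$. We may assume $N\ge y_3$. Cut $(0,N]$ into $H=\lceil(\log X)^5\rceil$ intervals of equal length. Each $J_a$ is a union of some of these, apart from $O(N/H)$ integers. Apply Lemma~\ref{lBil} to each of the $H$ intervals, with $\kappa_a$ the sign of the sum over $p$. The range $(M,2M]$ then contributes
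\[
\ll H\cdot Y(\log X)^{-10}+Y/H\ll Y(\log X)^{-5}.\qedhere
\]
\end{proof}

By \emph{column $j$} of a R\'edei matrix we mean the vector $(A_{ij})_{i<j}$. These vectors determine the matrix. Choose $d\in\DD(X)$ uniformly at random, with shape $(r,I,K)$. Let $A_d^*$ be obtained from $A_d$ by replacing the columns $j\in K$ with independent uniform vectors.

\begin{prop}\label{pLeg}
For every function $\Psi$ with values in $[0,1]$ we have
\[
\EE\,\Psi(\sh(d),A_d)=\EE\,\Psi(\sh(d),A_d^*)+O\big((\log X)^{-3/2}\big).
\]
\end{prop}

\begin{proof}
We use a hybrid argument. Let $A^{(j)}$ be obtained by replacing only the columns in $K$ of index at least $j$. Then $A^{(1)}=A_d^*$, and $A^{(j)}=A_d$ for $j>2\log X$. It suffices to show that passing from $A^{(j+1)}$ to $A^{(j)}$ changes the expectation by $O((\log X)^{-5/2})$.

Only those $d$ with $j\in K$ matter. Sort them into classes $\YY$ according to $(r,p_1,\dots,p_{j-1})$. On a class, the shape and the columns before $j$ are constant, and the columns after $j$ have been replaced in both matrices. Given $d\in\YY$, the expectation of $\Psi(\sh(d),A^{(j+1)})$ is therefore $\psi(\text{column }j\text{ of }A_d)$, for a function $\psi:\FF_2^{j-1}\to[0,1]$ depending only on $\YY$. The expectation of $\Psi(\sh(d),A^{(j)})$ is the mean of $\psi$. Expanding $\psi$ in characters, we bound the change by
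\[
\frac1{|\DD(X)|}\sum_\YY\ \sum_{1<a\mid p_1\cdots p_{j-1}}\Big|\sum_{d\in\YY}\leg a{p_j}\Big|.
\]
Split the inner sum according to $w=d/(ap_j)$. The pair $(a,w)$ determines all prime factors of $d$ other than $p_j$, and hence determines $\YY$. Given this pair, $p_j$ runs over the primes congruent to $1$ modulo $4$ in a subinterval of $(y_3,X/(aw)]$. By Lemma~\ref{lChar} with $Y=X/w$, the change is
\[
\ll\frac1{|\DD(X)|}\sum_{w\le X}\frac X{w(\log X)^4}\ll(\log X)^{-5/2}.\qedhere
\]
\end{proof}

Call $d\in\DD(X)$ \emph{good} if its shape $(r,I,K)$ is typical and $A_d$ is generic for $(I,K)$. The limiting distribution in part (i) below was first obtained by Fouvry and Kl\"uners \cite{FK2}.

\begin{theorem}\label{t4}
Up to an error $O((\log X)^{-\delta})$,
\begin{enumerate}
\item the proportion of $d\in\DD(X)$ with $\rk_4\CL^+(d)=n$ is $\pi_n$;
\item the proportion of $d\in\DD(X)$ that are good is $1$.
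\end{enumerate}
\end{theorem}

\begin{proof}
Both properties depend only on $(\sh(d),A_d)$. By Proposition~\ref{pLeg} we may replace $A_d$ with $A_d^*$, and by Lemma~\ref{lShape} we may assume that the shape is typical. For each such $d$ apply Lemma~\ref{lMat} with $h=r-|K|$, noting that $r-2h\ge\LL/6$ and $|I|\ge\LL/50$.
\end{proof}

\section{Proof of main theorems}
Both theorems follow from one character sum estimate.

\begin{prop}\label{pMain}
Let $(r,I,K)$ be a shape and let $A$ be generic for $(I,K)$. Let $\XX$ be the set of $d\in\DD(X)$ with this shape and with $A_d=A$. For every non-zero linear map $\lambda:\BB\to\FF_2$ we have
\[
\sum_{d\in\XX}(-1)^{\lambda(B_d)}\ll Xy_1^{-1/9}.
\]
\end{prop}

\begin{proof}[Proof that Proposition~\ref{pMain} implies Theorems~\ref{t1} and~\ref{t2}]
Suppose that $\dim V=n+1$, so that $|\BB|=2^{n(n+1)}\le2^{r^2}$. Let $Q(n,m)$ be the proportion of $B\in\BB$ with $B(\cdot,\one)=0$ and rank $n-m$. These forms correspond to $n\times n$ matrices of rank $n-m$. Choosing first the kernel and then an injection of the quotient into $\FF_2^n$, we find
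\[
Q(n,m)=2^{-n(n+1)}\cdot\frac{\prod_{j=1}^n(2^j-1)}{\prod_{k=1}^m(2^k-1)\prod_{l=1}^{n-m}(2^l-1)}\cdot\prod_{j=m+1}^n(2^n-2^{n-j}).
\]
Propositions~\ref{pArt} and~\ref{pMain} and Fourier inversion on $\BB$ give
\[
|\XX\cap\DD_{n,m}(X)|=Q(n,m)|\XX|+O\big(2^{r^2}Xy_1^{-1/9}\big).
\]
Sum this over all typical shapes and all generic $A$ of corank $n+1$. Since $r\le\LL$, the total error is at most $e^{O(\LL^2)}Xy_1^{-1/9}$. This is $O(X/\log X)$, because $\log y_1=e^{\LL/20}$. Theorem~\ref{t4} now yields
\[
\frac{|\DD_{n,m}(X)|}{|\DD(X)|}=\pi_nQ(n,m)+O\big((\log X)^{-\delta}\big),
\]
which is Theorem~\ref{t2}.

By Proposition~\ref{pArt}, the disjoint sets $\DD_{n,0}(X)$ lie in $\DD^-(X)$. Their limiting densities are $\pi_nQ(n,0)=\alpha2^{-n(n+3)/2}$. Summing over $n\le n_0$ and letting $n_0\to\infty$ gives Theorem~\ref{t1}.
\end{proof}

To prove the proposition we need a case of the Chebotarev theorem in which exceptional zeros play no role. We derive it from the prime number theorem for Hecke characters \cite[Theorems 5.13 and 5.35]{IK}, in the following form. Let $\xi$ be a primitive Hecke character of finite order of a number field of degree at most $2^{11}$, and let $q$ be the conductor of $L(s,\xi)$. If $\xi$ is not real, there is no exceptional zero, and for $x\ge3$
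\begin{equation}\label{eHecke}
\sum_{N\mathfrak p\le x}\xi(\mathfrak p)\log N\mathfrak p\ll x(\log qx)^4\exp\Big(\frac{-\delta\log x}{\sqrt{\log x}+\log q}\Big).
\end{equation}

\begin{lemma}\label{lCheb}
Let $L/\Q$ be Galois, with discriminant $\Delta_L$ and with group $G$ of order dividing $2^{11}$. Let $\Phi:G\to[-1,1]$ be a class function. Suppose that some $z\in G$, which is a square or a commutator, satisfies $\Phi(z\sigma)=-\Phi(\sigma)$ for all $\sigma\in G$. Then, for $x\ge3$ with $\log x\ge(\log|\Delta_L|)^2$,
\[
\sum_{\substack{\ell\le x\text{ prime}\\ \ell\nmid\Delta_L}}\Phi(\Frob_\ell)\ll x\exp\big(-\delta\sqrt{\log x}\big).
\]
\end{lemma}

\begin{proof}
Every homomorphism $G\to\{\pm1\}$ kills $z$ and is thus orthogonal to $\Phi$. So it suffices to prove the bound for each of the other irreducible characters $\chi$ of $G$.

Since $G$ is a $2$-group, $\chi$ is induced from a linear character $\xi$ of a subgroup $H$. We can take $\xi$ non-real. Indeed, if $\xi$ is real, then $H\ne G$, so $H$ has index $2$ in a subgroup $H'$. The representation of $H'$ induced from $\xi$ is irreducible and acts by signed $2\times2$ permutation matrices. Its image is therefore dihedral of order $8$, so it is also induced from a character of order $4$.

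View $\xi$ as a Hecke character of $L^H$. The conductor of $L(s,\xi)=L(s,\chi)$ divides $\Delta_L$, and $\chi(\Frob_\ell)=\sum_{N\mathfrak p=\ell}\xi(\mathfrak p)$ for $\ell\nmid\Delta_L$. Prime ideals of higher degree or dividing $\Delta_L$ contribute $O(\sqrt x)$ to \eqref{eHecke}. The lemma follows from \eqref{eHecke} by partial summation over $[\sqrt x,x]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pMain}]
Take $S$, $i$, $k$ and $E$ from Proposition~\ref{pVar}. Put $S'=S\setminus\{k\}$ and $s=|S'|\in\{1,2\}$. We describe $d\in\XX$ by its medium primes $\bp=(p_\nu)_{\nu\in S'}$, its large prime $\ell=p_k$, and the product $w$ of its other prime factors.

Fix $w$, and confine each $p_\nu$ to an interval $(M_\nu,2M_\nu]$, where $M_\nu\ge y_1/2$ is a power of $2$. Let $\Pi$ be the set of integer points in the product of these intervals. Then $\ell\le N:=\lfloor X/(w|\Pi|)\rfloor$, so we may assume $N>y_3$. Define $f$ on $\Pi\times[N]$ by
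\[
f(\bp,\ell)=\begin{cases}(-1)^{\lambda(B_d)}&\text{if }(\bp,\ell,w)\text{ describes some }d\in\XX,\\0&\text{otherwise,}\end{cases}
\]
and let $\theta$ be its mean. This part of the character sum has absolute value at most $|\theta|X/w$. There are $O((\log X)^2)$ choices of intervals, so after summing over $w\le X$ it suffices to prove
\begin{equation}\label{eGoal}
\theta\ll y_1^{-1/8}.
\end{equation}

\emph{Step 1: forming cubes.} For $\bt=(\bp,\bp')\in\Pi^2$, let $g(\bt,\ell)$ be the product of $f(\cdot,\ell)$ over the $2^s$ ways of taking each coordinate from $\bp$ or from $\bp'$. Applying Cauchy--Schwarz once for each coordinate gives
\begin{equation}\label{eBox}
\theta^{2^s}\le\EE_{\bt}\EE_\ell\,g(\bt,\ell).
\end{equation}
For $s=1$ this reads $\theta^2\le\EE_\ell(\EE_pf(p,\ell))^2$. For $s=2$ it reads
\[
\theta^4\le\Big(\EE_{q,\ell}\big(\EE_pf(p,q,\ell)\big)^2\Big)^2\le\EE_{p,p',\ell}\big(\EE_qf(p,q,\ell)f(p',q,\ell)\big)^2.
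\]
Let $T$ be the set of $\bt$ such that $p_\nu\ne p_\nu'$ for all $\nu\in S'$ and $g(\bt,\cdot)$ is not identically zero. The other $\bt$ contribute $O(1/y_1)$ to \eqref{eBox}.

\emph{Step 2: identifying $g$.} Let $\bt\in T$. All conditions for membership of $\XX$ that do not involve $\ell$ are then met. Hence $g(\bt,\ell)\ne0$ if and only if the following hold.
\begin{itemize}
\item[(a)] $\ell$ is a large prime, $\ell\equiv1\bmod4$, and $\leg{p_\nu}\ell=\leg{p'_\nu}\ell=(-1)^{A_{\nu k}}$ for $\nu\in S'$.
\item[(b)] $\ell\le N_\bt$, where $N_\bt\in(y_3,N]$ expresses the bound on the $2^s$ discriminants.
\item[(c)] $\ell$ does not divide $w$, it has the required position among the prime factors of $w$, and its Legendre symbols with them are those prescribed by $A$.
\end{itemize}
Condition (c) does not depend on $\bt$. No ordering condition links $\ell$ to $\bt$, since medium primes are smaller than large ones.

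The tuple $\bt$ determines the non-trivial classes $P_i$ and $E$, and the pair $(P_i,E)$ is acceptable. For $s=1$ this holds because $P_i\in\DD$. For $s=2$ it holds because the four Legendre symbols between $\{p_i,p_i'\}$ and $\{p_j,p_j'\}$ are equal. Put $F_\bt=F_{P_i,E}$. A prime $\ell$ satisfying (a) splits completely in $\Q(\sqrt{P_i},\sqrt E)$, so we may define
\[
\phi_\bt(\ell)=\Frob_\ell\in\Gal\big(F_\bt/\Q(\sqrt{P_i},\sqrt E)\big)=\{\pm1\}.
\]
Set $\phi_\bt(\ell)=0$ if (a) fails.

If $\ell\ne\ell'$ both satisfy (a), (b) and (c), then $w$, $\bt$ and $\{\ell,\ell'\}$ define an $S$-cube. By \eqref{eCube} and the definition of the R\'edei symbol,
\[
g(\bt,\ell)g(\bt,\ell')=(-1)^{[P_i,E,\ell\ell']}=\phi_\bt(\ell)\phi_\bt(\ell').
\]
So there is a sign $\epsilon_\bt$ such that $g(\bt,\ell)=\epsilon_\bt\phi_\bt(\ell)$ whenever (b) and (c) hold. Insert this in \eqref{eBox}, take the absolute value of the sum over $\bt$, and drop (c) by positivity:
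\[
\theta^{2^s}\ll\frac1{y_1}+\frac1{N|\Pi|^2}\sum_{\ell\le N}\Big|\sum_{\substack{\bt\in T\\N_\bt\ge\ell}}\epsilon_\bt\phi_\bt(\ell)\Big|.
\]
A last application of Cauchy--Schwarz gives
\begin{equation}\label{eLast}
\theta^{2^{s+1}}\ll\frac1{y_1}+\frac1{N|\Pi|^4}\sum_{\bt,\bu\in T}\Big|\sum_{\ell\le\min(N_\bt,N_\bu)}\phi_\bt(\ell)\phi_\bu(\ell)\Big|.
\end{equation}

\emph{Step 3: the sum over $\ell$.} Let $p$ be the entry $p_i$ of $\bt$. The pairs $(\bt,\bu)$ in which $p$ is also an entry of $\bu$ contribute $O(1/y_1)$ to \eqref{eLast}. For any other pair, let $L$ be generated by $F_\bt$, $F_\bu$, $\sqrt{-1}$ and the square roots of the entries of $\bt$ and $\bu$. It is Galois over $\Q$ of degree dividing $2^{11}$. It is ramified only at $2$ and at no more than eight medium primes. As the degree is bounded, $\log|\Delta_L|\ll\log y_2$, and so $(\log|\Delta_L|)^2\le\log y_3$.

For $\sigma\in G=\Gal(L/\Q)$, put $\Phi_\bt(\sigma)=\sigma|_{F_\bt}\in\{\pm1\}$ if $\sigma$ fixes $\sqrt{-1}$ and acts on the square roots of the entries of $\bt$ by the signs in (a). Put $\Phi_\bt(\sigma)=0$ otherwise. This is a class function, and $\phi_\bt(\ell)=\Phi_\bt(\Frob_\ell)$ for all large primes $\ell$. Define $\Phi_\bu$ in the same way.

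Choose $\tau$ in an inertia group at $p$ with $\tau(\sqrt{P_i})=-\sqrt{P_i}$. Since $F_\bu$ is unramified at $p$, the element $\tau$ acts trivially on it. If $F_\bt/\Q$ is cyclic, then $\tau$ generates its Galois group, and we take $z=\tau^2$. If $F_\bt/\Q$ is dihedral, then $\tau$ is not central in its Galois group, and we take a commutator $z=\tau\rho\tau^{-1}\rho^{-1}$ that acts non-trivially on $F_\bt$. In both cases $z$ fixes $F_\bu$ and every quadratic subfield of $L$, but does not fix $F_\bt$. Thus multiplication by $z$ changes the sign of $\Phi_\bt$ and preserves $\Phi_\bu$.

Apply Lemma~\ref{lCheb} to $\Phi_\bt\Phi_\bu$, with $x=\min(N_\bt,N_\bu)$ and with $x=y_3$. It bounds the inner sum in \eqref{eLast} by
\[
\ll N\exp\big(-\delta(\log X)^{1/8}\big)\ll N/y_1.
\]
Hence $\theta^{2^{s+1}}\ll1/y_1$. Since $s\le2$, this proves \eqref{eGoal}.
\end{proof}

\end{document}
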